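\documentclass[peerreview,letterpaper,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\xc}{\mathcal X}
\newcommand{\zc}{\mathcal Z}
\newcommand{\xs}{\mathbf X}
\newcommand{\zs}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Compression-Based Denoising Without Mixing:\\ General Alphabets and Sample-Path Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary ergodic source is observed through a memoryless channel, and the observations are compressed under the log-likelihood distortion of that channel. Song, \"Ozg\"ur and Weissman showed that, for finite alphabets and under a uniform mixing condition, the expected loss of a good code tends to that of an independent sample from the posterior. We remove the mixing condition, allow Polish alphabets, and prove that the realized loss converges in $L^1$. Among channels that are continuous in total variation, this holds for all sources exactly when the channel is identifiable. For codes that are good along the sample path we prove almost-sure convergence for Gaussian and Poisson noise, under a moment condition, and for every finite full-rank channel outside an explicit zero-dispersion class. In Gaussian noise we obtain the exact mean squared error at every distortion level up to the noise variance.
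\end{abstract}

\section{Introduction}
Let a stationary ergodic source $X^n$ pass through a known memoryless channel with density $w(z|x)$. The output $Z^n$ is compressed into $Y^n$ under the distortion $\rho(z,y)=-\log w(z|y)$ at level $H(Z|X)$. The compressor is never told the loss $\Lambda$ by which $Y^n$ will be compared with $X^n$. We ask what loss it incurs.

Denoising by compression goes back at least to Natarajan \cite{nat}. Donoho \cite{don} identified the reconstruction as a posterior sample in binary and Gaussian models. For additive noise on finite alphabets, Weissman and Ordentlich \cite{wo} found the limiting empirical distribution of $(Z^n,Y^n)$, including its sample-path behavior, and bounded the loss by the worst coupling of two posterior samples. More recently, Yadav et al.\ \cite{yad} studied the rate-distortion function of $\rho$, and Zafari, Chen and Jalali \cite{zaf} bounded the error of maximum-likelihood denoising with a codebook built for the clean signal.

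The closest result is the theorem of Song, \"Ozg\"ur and Weissman \cite{sow}, which is to our knowledge the most general exact formula available. It says that the expected loss tends to
\begin{equation}\label{eq:L}
L=\E\,\Lambda(X_0,X_0'),
\end{equation}
where $\xs'$ is a conditionally independent copy of $\xs$ given the whole observation process $\zs$. It assumes finite alphabets, a channel matrix of full row rank, and a uniform mixing condition on the posterior. General alphabets, almost-sure convergence and other distortion levels are left open in \cite{sow}.

Our contributions are as follows.
\begin{itemize}
\item The limit \eqref{eq:L} holds for every stationary ergodic source on a Polish alphabet, and it holds for the realized loss in $L^1$. The channel must be identifiable, and this condition is necessary (Theorem~\ref{thm:main}).
\item For codes that are good along the sample path, the loss converges almost surely on a large class of channels, again with no mixing assumption (Theorem~\ref{thm:as}).
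\item In Gaussian noise of variance $\sigma^2$, compression at squared distortion $d\le\sigma^2$ gives squared error $\sigma^2-d+2(d/\sigma^2)\,\mathrm{mmse}$ (Example~\ref{ex:gauss}).
\end{itemize}
The reason the realized loss concentrates is that an identifiable channel makes the posterior decorrelate, whether or not the source does (Lemma~\ref{lem:cov}). Almost-sure convergence is harder, because codes of different lengths may be unrelated. We do not obtain it for every identifiable channel; Section~\ref{sec:conc} describes what is left.

Several tools are borrowed. Replacing a function of the input by an unbiased estimate from the output is the device behind the DUDE \cite{dude}, and its dual form is observability in nonlinear filtering \cite{vh}. Our use of the Kraft inequality follows pointwise source coding \cite{kon}. The almost-sure proofs use the pinning argument of Montanari \cite{mon} and Raghavendra and Tan \cite{rt}. They resemble proofs of overlap concentration in perturbed inference models \cite{bar}, although our conclusions concern the unperturbed model.

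\subsection{Organization}
Section~\ref{sec:prelim} fixes the setting and states the result of \cite{sow}. Section~\ref{sec:main} contains the theorems, and Section~\ref{sec:apps} applies them to particular channels. Proofs not given in the text are in the Appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Conventions}
Logarithms are natural. Processes are indexed by $\mathbb Z$, $\theta$ is the shift, and $\zs_{\setminus i}$ is $\zs$ with $Z_i$ removed. We write $\nu f=\int f\,d\nu$, and $\|\nu-\nu'\|_1$ for the $L^1$ distance between measures. The bounded continuous functions on $\xc$ are denoted by $C_b(\xc)$. Angle brackets $\avg{\cdot}$ denote an average over the sites $i$ of the block under discussion. The entropy rate of $\zs$, or its differential entropy rate, is $\mathbb H(\zs)$.

\subsection{Problem Setting}
The alphabets $\xc,\zc$ are Polish. The channel is $W_x(dz)=w(z|x)\lambda(dz)$, with $\lambda$ $\sigma$-finite and $w$ jointly measurable. \emph{Throughout, $x\mapsto W_x$ is continuous in total variation.} This is automatic for discrete inputs and for additive noise with a density on $\mathbb R^m$. We write $\nu W$ for the output law under input $\nu$. For bounded measurable $\phi$ we put $W\phi(x)=W_x\phi$, so that $W\phi\in C_b(\xc)$.

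The source $\xs$ is stationary ergodic with marginal $\mu$, and $\zs$ is its memoryless channel output. The pair $(\xs,\zs)$ is then ergodic. Let
\[
\pi_i=\PP(X_i\in\cdot\mid\zs).
\]
The reconstruction $Y^n\in\xc^n$ is a function of $Z^n$ and of randomness $\omega$ independent of $(\xs,\zs)$. No consistency between different $n$ is assumed. Unless stated otherwise, the loss $\Lambda$ is bounded and continuous on $\xc^2$. We set $\Lambda_n=\frac1n\sum_{i\le n}\Lambda(X_i,Y_i)$ and $\rho_n=\frac1n\sum_{i\le n}\rho(Z_i,Y_i)$, and let $p_n$ be the density of $Z^n$.

\begin{definition}
The sequence $\{Y^n\}$ is \emph{good} if
\begin{equation}\label{eq:good}
D\big(P_{Y^nZ^n}\,\big\|\,P_{Y^n}\otimes W^n\big)=o(n).
\end{equation}
It is \emph{pointwise good} if $Y^n$ lies in a countable codebook with lengths $l_n$ satisfying $\sum_y e^{-l_n(y)}\le1$, and
\begin{equation}\label{eq:pgood}
\limsup_{n\to\infty}\Big[\tfrac1n l_n(Y^n)+\rho_n+\tfrac1n\log p_n(Z^n)\Big]\le0\quad\text{a.s.}
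\end{equation}
\end{definition}

When the terms are finite, the divergence in \eqref{eq:good} equals $I(Z^n;Y^n)+n\E\rho_n-H(Z^n)$. The codes of \cite{sow} have asymptotic rate at most $\mathbb H(\zs)-H(Z|X)$ and expected distortion at most $H(Z|X)$, so they are good.

If $H(Z_0)$ and $\mathbb H(\zs)$ are finite, then $-\frac1n\log p_n(Z^n)\to\mathbb H(\zs)$ a.s.\ by the Shannon--McMillan--Breiman theorem for densities \cite{barron}. Codes that meet the same two bounds almost surely are therefore pointwise good.

\begin{remark}
Sampling from $P_{X^n|Z^n}$ is always good. Pointwise good codes exist whenever $I(X_0;Z_0)<\infty$. Draw $M=\lceil ne^{n^3}\rceil$ words $y_m$ independently from $P_{X^n}$, with lengths $\log m+\log(1+\log M)$, and select one with $w^n(Z^n|y_m)/p_n(Z^n)\ge m/n$. Given $Z^n$, these $M$ events are independent. Their probabilities sum to at least $n\PP(\imath\le n^3\mid Z^n)-1$, where $\imath$ is the information density of $(X^n,Z^n)$. Since $\E\imath_+=O(n)$, the selection fails with probability $O(n^{-2})$. Borel--Cantelli and Fubini give fixed codebooks satisfying \eqref{eq:pgood}.
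\end{remark}

\begin{definition}
The channel is \emph{identifiable} if, for probability measures on $\xc$, $\|\nu_nW-\nu W\|_1\to0$ implies $\nu_n\to\nu$ weakly.
\end{definition}

For finite alphabets this means full row rank.

\begin{definition}
For $n>2k\ge0$, let $Q_n^k$ be the random empirical distribution of the triples $(X_i,Z_{i-k}^{i+k},Y_{i-k}^{i+k})$, $k<i\le n-k$. Let $P^k$ be the law of $(X_0,Z_{-k}^k,(X')_{-k}^k)$, with $\xs'$ as in \eqref{eq:L}.
\end{definition}

\subsection{Prior Results}
\begin{theorem}[\cite{sow}]\label{thm:old}
Let the alphabets be finite and let $W$ have full row rank. Assume
\begin{equation}\label{eq:mix}
\delta_k:=\operatorname*{ess\,sup}\max_x\big|\PP(X_0=x\mid Z_{-k}^k)-\pi_0(x)\big|\to0 .
\end{equation}
If the codes asymptotically achieve the rate-distortion function of $\zs$ under $\rho$ at level $H(Z|X)$, then $\E\Lambda_n\to L$.
\end{theorem}

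Condition \eqref{eq:mix} fails for very simple sources. Let a uniformly random phase decide whether the even or the odd letters are $\mathrm{Bern}(1/3)$, the others being $\mathrm{Bern}(2/3)$, independently given the phase. Observe them through a binary symmetric channel with crossover in $(0,1/2)$. The tail of $\zs$ determines the phase, yet both phases are compatible with every finite window. Hence $\inf_k\delta_k>0$.

\section{Main Results}\label{sec:main}
For $g:\xc\to[0,1]$ we use the decomposition
\begin{equation}\label{eq:xi}
g(X_i)=\pi_ig+\xi_i .
\end{equation}
The first term is a function of $\zs$, and goodness of the code determines its joint statistics with $Y^n$. The residuals $\xi_i$ turn out to be asymptotically uncorrelated with the output of any denoiser.

\subsection{Posterior Sampling for General Alphabets}
On an infinite alphabet a function of the input need not have an unbiased estimate. A one-sided substitute is enough.

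\begin{lemma}\label{lem:sand}
Let $W$ be identifiable, $f\in C_b(\xc)$ and $\eps>0$. There is a bounded measurable $\phi$ with $W\phi\ge f$ everywhere and $\mu(W\phi-f)\le\eps$. In particular, the functions $W\phi$ are dense in $L^1(\mu)$.
\end{lemma}

The next statement extends the finite-alphabet posterior sampling results of \cite{wo,sow}. It permits test functions of the entire observation process.

\begin{prop}\label{prop:post}
Let $W$ be identifiable, let $f_{-k},\dots,f_k:\xc\to[0,1]$ be continuous, and let $G$ be bounded and measurable on $\zc^{\mathbb Z}$. Then
\begin{equation}\label{eq:post}
\frac1n\sum_{i=k+1}^{n-k}G(\theta^i\zs)\prod_{|t|\le k}f_t(Y_{i+t})\longrightarrow\E\Big[G(\zs)\prod_{|t|\le k}f_t(X_t)\Big].
\end{equation}
The convergence is in probability for good codes and almost sure for pointwise good codes.
\end{prop}

\begin{IEEEproof}
For a bounded measurable $F(y_{-k}^k,z_{-k}^k)$, let
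\[
A_n[F]=\frac1n\sum_{i=k+1}^{n-k}F(Y_{i-k}^{i+k},Z_{i-k}^{i+k}),\qquad \bar F(y)=\int F(y,z)\,W^{2k+1}(dz|y).
\]
We first show, in the stated mode of convergence, that
\begin{equation}\label{eq:typ}
A_n[F]-A_n[\bar F]\to0 .
\end{equation}
Let $B_n$ be the set of $(y^n,z^n)$ where the difference exceeds $\eta>0$ in absolute value. By the bounded differences inequality, each section of $B_n$ has probability at most $2e^{-cn}$ under $W^n(\cdot|y^n)$, with $c>0$ independent of $y^n$. For good codes, data processing in \eqref{eq:good} gives
\[
\PP(B_n)(cn-\log2)\le o(n)+\log2 .
\]
For pointwise good codes, sum over codewords and use the Kraft inequality to get
\[
\PP\Big(B_n,\ p_n(Z^n)\le e^{cn/2-l_n(Y^n)}w^n(Z^n|Y^n)\Big)\le2e^{-cn/2}.
\]
By \eqref{eq:pgood}, the second condition holds eventually almost surely. Borel--Cantelli completes the proof of \eqref{eq:typ}.

Now take $F=\prod_tf_t(y_t)h_t(z_t)$ with measurable $h_t:\zc\to[0,1]$. Then $\bar F=\prod_tu_t(y_t)$, where $u_t=f_t\,Wh_t$ is continuous and nonnegative. Applying Lemma~\ref{lem:sand} to one factor at a time, choose $\phi_t$ with $W\phi_t\ge u_t$ and
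\[
\E\prod_tW\phi_t(X_t)\le\E\prod_tu_t(X_t)+\eps .
\]
Two uses of \eqref{eq:typ}, followed by the ergodic theorem, give
\begin{align*}
A_n[F]&\le A_n\Big[\prod_tW\phi_t(y_t)\Big]+o(1)=A_n\Big[\prod_t\phi_t(z_t)\Big]+o(1)\\
&\le\E F(X_{-k}^k,Z_{-k}^k)+\eps+o(1).
\end{align*}
By telescoping, $1-F$ is a finite sum of products of the same kind. The same upper bound for those products gives the matching lower bound for $F$.

Padding with factors $f_t=1$, we obtain \eqref{eq:post} whenever $G$ is a finite product of functions $h_t(z_t)$. Such products span a dense subspace of $L^1(P_{\zs})$. By the ergodic theorem, replacing $G$ by $G'$ changes the left side of \eqref{eq:post} asymptotically by at most $\E|G-G'|$. The same bound holds on the right side, which proves the general case.
\end{IEEEproof}

\subsection{Denoising Performance}
The following lemma involves only the source and the channel.

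\begin{lemma}\label{lem:cov}
Let $W$ be identifiable and $g:\xc\to[0,1]$ measurable. Then
\begin{equation}\label{eq:cov}
\E\big|\E[\xi_0\xi_t\mid\zs]\big|\to0\qquad(|t|\to\infty).
\end{equation}
Consequently,
\[
\Gamma_n:=\max_{a\in[-1,1]^n}\E\Big[\Big(\sum_{i\le n}a_i\xi_i\Big)^2\,\Big|\,\zs\Big]^{1/2}
\]
satisfies $\Gamma_n/n\to0$ almost surely and in $L^2$.
\end{lemma}

\begin{IEEEproof}
Put $\xi_t'=g(X_t)-\E[g(X_t)\mid\zs_{\setminus0}]$. The sequence $\zs_{\setminus0}$ contains the window of radius $|t|-1$ around $t$. Stationarity and martingale convergence therefore give $\|\xi_t-\xi_t'\|_{L^2}\to0$. Let $S=S_t(\zs)$ be the sign of $\E[\xi_0\xi_t\mid\zs]$. The left side of \eqref{eq:cov} equals
\begin{equation}\label{eq:cov2}
\E[g(X_0)\xi_tS]=\E\Big[\xi_t'\int g(X_0)w(z|X_0)S(z,\zs_{\setminus0})\,\lambda(dz)\Big]+o(1).
\end{equation}

By Lemma~\ref{lem:sand}, the function $g(x)w(z|x)$ is within $\eps$ in $L^1(\mu\times\lambda)$ of a finite sum $\sum_mW\phi_m(x)v_m(z)$ with $v_m\in L^1(\lambda)$. This sum does not depend on $t$. Set $S_m=\int v_m(z)S(z,\zs_{\setminus0})\lambda(dz)$, so that $|S_m|\le\int|v_m|\,d\lambda$. Up to an error $\eps$, the last expectation in \eqref{eq:cov2} is
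\[
\sum_m\E[\xi_t'\,W\phi_m(X_0)S_m]=\sum_m\E[\xi_t'\,\phi_m(Z_0)S_m]=\sum_m\E[(\xi_t'-\xi_t)\phi_m(Z_0)S_m].
\]
The first equality holds because $\xi_t'S_m$ is a function of $(\xs,\zs_{\setminus0})$. The second holds because $\E[\xi_t\mid\zs]=0$. The final sum tends to zero, proving \eqref{eq:cov}.

It follows that $\E\Gamma_n^2\le\sum_{i,j\le n}\E|\E[\xi_i\xi_j\mid\zs]|=o(n^2)$. Also $\Gamma_{n+m}\le\Gamma_n+\Gamma_m\circ\theta^n$. By the subadditive ergodic theorem $\Gamma_n/n$ converges almost surely, and the limit must be zero.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $W$ be identifiable and let $\xs$ be any stationary ergodic source.
\begin{enumerate}
\item For good codes, $Q_n^k\to P^k$ weakly in probability for every $k$, and
\[
\E|\Lambda_n-L|\to0 .
\]
\item For pointwise good codes, $\E\big[|\Lambda_n-L|\,\big|\,\zs\big]\to0$ almost surely.
\end{enumerate}
Conversely, if $W$ is not identifiable, there are an i.i.d.\ source, a good sequence and a bounded continuous loss for which $\E\Lambda_n\not\to L$.
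\end{theorem}

\begin{IEEEproof}
Consider test functions
\[
g(x_0)\prod_{|t|\le k}h_t(z_t)f_t(y_t)
\]
whose factors are continuous with values in $[0,1]$. Countably many of them determine weak convergence: embed each alphabet in the Hilbert cube and take monomials.

Integrate such a function against $Q_n^k$ and split $g(X_i)$ as in \eqref{eq:xi}. Apply Proposition~\ref{prop:post} with $G=(\pi_0g)\prod_th_t(Z_t)$. It shows that the first part tends to
\[
\E\Big[(\pi_0g)\prod_th_t(Z_t)f_t(X_t)\Big]=\E\Big[g(X_0)\prod_th_t(Z_t)f_t(X_t')\Big],
\]
which is the integral against $P^k$. Up to the factor $n/(n-2k)$, the second part has the form
\begin{equation}\label{eq:res}
\frac1n\sum_{i\le n}a_{n,i}\xi_i,\qquad a_{n,i}=a_{n,i}(Z^n,\omega)\in[-1,1].
\end{equation}
Its conditional second moment given $(\zs,\omega)$ is at most $(\Gamma_n/n)^2$.

For good codes, Lemma~\ref{lem:cov} now gives $Q_n^k\to P^k$ in probability. Taking $k=0$ and using boundedness of $\Lambda$ proves the first claim. For pointwise good codes the same argument applies conditionally on almost every $(\zs,\omega)$. Integrating over $\omega$ proves the second claim. The converse is proved in the Appendix.
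\end{IEEEproof}

\subsection{Almost-Sure Convergence}
Goodness in the mean cannot give almost-sure convergence. Take i.i.d.\ fair bits, a binary symmetric channel with crossover in $(0,1/2)$, and Hamming loss. Modify a good code so that it outputs the zero word whenever the last $\lfloor\log\log n\rfloor$ observations are zero. This event has vanishing probability, so the code stays good. It occurs infinitely often, and along those $n$ the loss tends to $1/2>L$.

We therefore consider pointwise good codes, under either of two conditions.

\begin{definition}\label{def:anch}
The pair $(\mu,W)$ is \emph{anchored} if $w(z|\cdot)\in C_b(\xc)$ for every $z$, and there are a probability measure $\nu$ with $\nu\ll W_x$ for all $x$ and a measurable $\gamma:\zc\to(0,1]$ such that
\[
\E\log\frac1{\gamma(Z_0)}<\infty,\qquad \E\Big[\Big(W\gamma(X_0)\,\frac{d\nu}{dW_{X_0}}(Z_0)\Big)^2\Big]<\infty .
\]
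\end{definition}

\begin{definition}
Let the alphabets be finite. Consider Markov chains $U-X-Z$ with finite-valued $U$, an arbitrary law of $(U,X)$, and $P_{Z|X}=W$. Call such a chain \emph{flat} if, for each $u$, all nonzero values of $z\mapsto P_{U|Z}(u|z)$ are equal. The channel is \emph{dispersive} if every flat chain has $I(U;X|Z)=0$.
\end{definition}

Flatness says that the information density of $(U,Z)$ has zero variance given $U$. Neither definition restricts the memory of the source.

\begin{prop}\label{prop:slln}
Let $W$ be identifiable. Suppose that $(\mu,W)$ is anchored, or that the alphabets are finite and $W$ is dispersive. Then, for every continuous $g:\xc\to[0,1]$, every sequence of the form \eqref{eq:res} tends to zero almost surely.
\end{prop}

\begin{theorem}\label{thm:as}
Under the hypotheses of Proposition~\ref{prop:slln}, every pointwise good sequence satisfies, almost surely,
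\[
Q_n^k\to P^k\ \text{ weakly for every }k,\qquad\text{and}\qquad\Lambda_n\to L .
\]
\end{theorem}

\begin{IEEEproof}
In the proof of Theorem~\ref{thm:main}, the first part of each of the countably many test integrals converges almost surely by Proposition~\ref{prop:post}. The second part vanishes almost surely by Proposition~\ref{prop:slln}.
\end{IEEEproof}

\section{Special Cases}\label{sec:apps}
\begin{example}[Finite Alphabets]\label{ex:fin}
Let $W$ have full row rank, so that Theorem~\ref{thm:main} applies. If some output $z_0$ is possible under every input, then $\nu=\delta_{z_0}$ and $\gamma=1$ satisfy Definition~\ref{def:anch}. Theorem~\ref{thm:as} thus covers all strictly positive full-rank channels, erasure channels and the Z-channel. It covers every full-rank channel with binary input, since two rows without a common output give $H(X|Z)=0$ and hence a dispersive channel.

For a noisy channel with no common output, take $Z=X+N$ modulo $3$ with $N\sim\mathrm{Bern}(a)$ and $0<a<1$. It has full rank, and it is dispersive exactly when $a\ne1/2$.

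To see this, take a flat chain with $X$ nonconstant and write $P(u|z)=\gamma_u\one_{A_u}(z)$. Each $A_u$ is a pair $\{x,x+1\}$ or the whole alphabet. Since $\sum_u\gamma_u\one_{A_u}=1$, the three pairs have equal total weight. If this weight is zero, then $U$ is independent of $Z$, and by full rank also of $X$. Otherwise every pair occurs. As $A_u=\{x,x+1\}$ forces $X=x$, we get $P_Z(x+1)/P_Z(x)=a/(1-a)$ for all $x$, so $a=1/2$. For $a=1/2$, a uniform $U=X$ is flat and has $I(U;X|Z)=\log2$.
\end{example}

\begin{example}[Additive and Poisson Noise]
Let the noise on $\mathbb R^m$ be additive, with a density whose characteristic function is nonzero on a dense set. Convergence of the output laws makes the input laws tight and identifies their limit. So the channel is identifiable. This includes Gaussian, Laplace and uniform noise.

The Poisson channel on $\xc=[0,\infty)$ is identifiable because the generating function of the output gives the Laplace transform of the input. It is anchored if $\E X_0<\infty$. Indeed, with $\nu=\delta_0$ and $\gamma(z)=2^{-z}$ we have $W\gamma(x)=e^{-x/2}$ and $\int(d\nu/dW_x)^2dW_x=e^x$.
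\end{example}

The next example has an unbounded loss and a distortion level that need not match the noise.

\begin{example}[Gaussian Noise and MSE]\label{ex:gauss}
Let $\xs$ be any real stationary ergodic source with $\E X_0^2<\infty$. Let $Z_i=X_i+N_i$ with i.i.d.\ $N_i\sim\mathcal N(0,\sigma^2)$, and put $\mathrm{mmse}=\E\operatorname{Var}(X_0|\zs)$. Fix $0<d\le\sigma^2$, write $M_n=\frac1n\sum_i(Z_i-Y_i)^2$, and suppose
\[
\limsup_n\tfrac1nI(Z^n;Y^n)\le\mathbb H(\zs)-\tfrac12\log(2\pi ed),\qquad\limsup_n\E M_n\le d .
\]
Then, in $L^1$,
\begin{equation}\label{eq:gauss}
\frac1n\sum_{i\le n}(X_i-Y_i)^2\longrightarrow\sigma^2-d+\frac{2d}{\sigma^2}\,\mathrm{mmse}.
\end{equation}
If instead $l_n(Y^n)/n$ and $M_n$ obey the two bounds almost surely, then \eqref{eq:gauss} holds almost surely. At $d=\sigma^2$ the limit is twice the Bayes error.

To prove this, first note that the pair is anchored. After scaling to $\sigma=1$, take $\nu$ uniform on $[-1,1]$ and $\gamma(z)=e^{-z^2}$. Then $(W\gamma(x))^2=\frac13e^{-2x^2/3}$ and $\int(d\nu/dW_x)^2dW_x\le Ce^{(|x|+1)^2/2}$, and their product is bounded.

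Split the channel as $\xs\to\mathbf V\to\zs$, with noise variances $\sigma^2-d$ and $d$. The codes are good, respectively pointwise good, for the source $\mathbf V$ and the second channel. In the proofs of Theorems~\ref{thm:main} and~\ref{thm:as}, apply Proposition~\ref{prop:post} to $(\mathbf V,\zs)$ and the residual estimates to $(\xs,\zs)$. The empirical law of $(X_i,Z_i,Y_i)$ then tends to the law of $(X_0,Z_0,V_0')$. Here $V_0'$ is drawn from $P_{V_0|\zs}$, conditionally independently of $X_0$.

Since $\E(Z_0-V_0')^2=d$, weak lower semicontinuity gives $(d-M_n)_+\to0$. The distortion bound then gives $M_n\to d$, in $L^1$ or almost surely as the case may be. Also $\frac1n\sum_iN_i^2\to\sigma^2$ in both senses. So the empirical law of $(N_i,Z_i-Y_i)$ converges together with its second moments. The left side of \eqref{eq:gauss} is at most $2M_n+\frac2n\sum_iN_i^2$, and hence converges in the stated sense to
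\[
\sigma^2+d-2\,\E\big[\E[N_0|\zs]\;\E[Z_0-V_0|\zs]\big].
\]
Finally, $\E[Z_0-V_0|\zs]=(d/\sigma^2)\E[N_0|\zs]$ and $\E\big[\E[N_0|\zs]^2\big]=\sigma^2-\mathrm{mmse}$.
\end{example}

\section{Conclusion and Future Work}\label{sec:conc}
A good code for the log-likelihood distortion incurs the loss of an independent posterior sample on every stationary ergodic source. Identifiability is the exact condition on the channel for this to hold, in expectation or in $L^1$.

We have not determined whether identifiability alone gives almost-sure convergence. For finite alphabets, the remaining channels are the full-rank ones that are not dispersive, such as the ternary channel of Example~\ref{ex:fin} at $a=1/2$. For them we have only the conditional convergence in Theorem~\ref{thm:main}. The Gaussian loss at distortion levels above the noise variance also remains to be found.

\appendices
\section{Deferred Proofs}

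\begin{IEEEproof}[Proof of Lemma~\ref{lem:sand}]
By identifiability there is $\delta>0$ such that $\|(\nu-\mu)W\|_1\le\delta$ implies $(\nu-\mu)f\le\eps$. With $C=2\|f\|_\infty/\delta$, every probability measure $\nu$ therefore satisfies
\[
\min_{\|\phi\|_\infty\le C}(\nu-\mu)(f-W\phi)=(\nu-\mu)f-C\|(\nu-\mu)W\|_1\le\eps .
\]
The function being minimized is affine in each of $\nu$ and $\phi$. It is weak-$*$ continuous in $\phi$ on a weak-$*$ compact ball of $L^\infty(\lambda)$. Under these conditions the minimax theorem \cite{fan} gives $\min_\phi\sup_\nu=\sup_\nu\min_\phi$, so one $\phi$ works for all $\nu$. Taking point masses,
\[
f(x)-W\phi(x)\le\mu(f-W\phi)+\eps\qquad\text{for all }x.
\]
Add the constant on the right to $\phi$. The density claim follows because $C_b(\xc)$ is dense in $L^1(\mu)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse in Theorem~\ref{thm:main}]
There are $\mu_n,\mu$, a nonnegative $f\in C_b(\xc)$ and $\eta>0$ with
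\[
\eps_n:=\tfrac12\|\mu_nW-\mu W\|_1\to0,\qquad|\mu_nf-\mu f|\ge\eta .
\]
Let $r_n,r$ be the densities of $\mu_nW,\mu W$. Put $a=\min(1,r/r_n)$ and $b=(1-r_n/r)_+$, with any value in $[0,1]$ where the denominator vanishes. Define
\[
J_n(dy,dz)=\mu_n(dy)W_y(dz)a(z)+\mu(dy)W_y(dz)b(z).
\]
Its second marginal is $\mu W$, and its first marginal $\bar\mu_n$ is within $2\eps_n$ of $\mu_n$.

Given $y$ and the choice of summand, the density of $z$ relative to $W_y$ is at most $1/Wa(y)$ or $1/Wb(y)$, respectively. With $\psi(t)=-t\log t$, convexity of divergence and concavity of $\psi$ give
\[
D(J_n\|\bar\mu_n\otimes W)\le\mu_n\big(\psi(Wa)\big)+\mu\big(\psi(Wb)\big)\le\psi(1-\eps_n)+\psi(\eps_n)\to0 .
\]
Let the source be i.i.d.\ $\mu$, and produce $Y^n$ by applying $J_n(dy|z)$ independently to each letter. This sequence is good. For $\Lambda(x,y)=f(y)$ we have $L=\mu f$ and $\E\Lambda_n=\mu_nf+o(1)$.
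\end{IEEEproof}

\begin{remark}
For finite alphabets, full rank is needed even for Hamming loss and deterministic codes whose entropy rate and distortion tend separately to $\mathbb H(\zs)-H(Z|X)$ and $H(Z|X)$. If $W$ has rank one, use a nonuniform i.i.d.\ source and always output its most likely letter.

Otherwise take $v\ne0$ with $vW=0$, and strictly positive laws $\mu_0,\mu_1$ with $\mu_0W\ne\mu_1W$. Let the letters have these laws alternately, independently given a uniform random phase. The encoder estimates the phase. On parity class $s$ it uses a joint typicality code for $(\mu_s+(-1)^stv)\otimes W$, with $t>0$ small. On failure it outputs the letterwise maximum-likelihood word. Since $H(Z|X)$ is linear in the input law, rate and distortion have the required limits. However,
\[
\E\Lambda_n\to L-\frac t2\sum_xv(x)\big[\mu_0(x)\beta_0(x)-\mu_1(x)\beta_1(x)\big],\qquad\beta_s(x)=\sum_z\frac{w(z|x)^2}{\mu_sW(z)}>0 .
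\]
Moving $\mu_0$ in the direction $v$ leaves $\beta_0$ unchanged and changes the sum, so the sum can be made nonzero.
\end{remark}

Both cases of Proposition~\ref{prop:slln} use the following form of pinning \cite{mon,rt}. Fix a finite block of sites and a kernel from $\xc$ to a finite set $\mathcal B$. A \emph{probe of size $m$} is a pair $U=(\Theta,B)$ generated with fresh randomness as follows. In $\Theta=(S,i_1,\dots,i_S)$, the length $S$ is uniform on $\{0,\dots,m-1\}$ and the sites $i_r$ are independent and uniform in the block. The string $B=(B_1,\dots,B_S)$ is obtained by applying the kernel independently to each $X_{i_r}$. Let $\tilde B_i$ denote a further application of the kernel to $X_i$.

\begin{lemma}\label{lem:pin}
Let $V$ be arbitrary and $T$ finite-valued, both defined before the probe is drawn. Then
\[
\avg{I(\tilde B_i;T\mid U,V)}\le\frac{H(T)}m,\qquad\big\|\log\PP(B\mid\Theta,V)\big\|_{L^2}\le m\log|\mathcal B|+2 .
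\]
\end{lemma}

\begin{IEEEproof}
Extend the probe to $m$ pairs $(i_r,B_r)$. By the chain rule, $m$ times the first quantity equals $I(T;(i_r,B_r)_{r\le m}\mid V)$, which is at most $H(T)$. Given $\Theta$, the string $B$ has at most $|\mathcal B|^m$ values. Hence $-\log\PP(B|\Theta,V)$ exceeds $m\log|\mathcal B|+t$ with probability at most $e^{-t}$, which gives the second bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:slln}, anchored case]
By Fubini we may fix $\omega$. Fix $\eta>0$, let $N$ run over powers of two, and use the block $[1,N]$. Let $T$ record the first $n\in(N/2,N]$ with $|\sum_{i\le n}a_{n,i}\xi_i|>\eta N$, together with the sign of the sum. Put $T=0$ if there is no such $n$. We must show that $T=0$ eventually, almost surely.

Draw a probe of size $m=\lceil N^{1/4}\rceil$ with kernel $x\mapsto\mathrm{Bern}(g(x))$. Taking the conditional expectation of the signed sum shows that, on $\{T\ne0\}$,
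\[
\avg{\big|\E[g(X_i)\mid\zs,U,T]-\pi_ig\big|}\ge\eta .
\]
By Lemma~\ref{lem:pin} and Pinsker's inequality,
\[
\E\avg{\big|\E[g(X_i)\mid\zs,U,T]-\E[g(X_i)\mid\zs,U]\big|}\le\sqrt{\frac{\log(N+1)}{2m}},
\]
which is summable over dyadic $N$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\avg{\big|\E[g(X_i)\mid\zs,U]-\pi_ig\big|}\to0\quad\text{a.s.}
\end{equation}

\emph{Step 1: one observation says little about the probe.}
Let $\kappa=\PP(B=\cdot\mid\Theta,\zs)$ and $\ell=\log\kappa(B)$. Define $\kappa^{(i)}$ and $\ell^{(i)}$ by replacing $Z_i$ with an independent sample from $\nu$. They are defined almost surely because $\nu\ll W_x$. Put
\[
\zeta_i=\gamma(Z_i)-W\gamma(X_i)\frac{d\nu}{dW_{X_i}}(Z_i).
\]
Conditioning on $(\xs,U,\zs_{\setminus i})$ gives the second equality in
\[
\E\big[\gamma(Z_i)D(\kappa\|\kappa^{(i)})\big]=\E\big[\gamma(Z_i)(\ell-\ell^{(i)})\big]=\E[\ell\zeta_i].
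\]
Given $\xs$, the $\zeta_i$ are independent and centered, and $\E\zeta_0^2<\infty$. Cauchy--Schwarz and Lemma~\ref{lem:pin} yield
\[
\avg{\E\big[\gamma(Z_i)D(\kappa\|\kappa^{(i)})\big]}\le\|\ell\|_{L^2}\,\|\avg{\zeta_i}\|_{L^2}=O(N^{-1/4}).
\]
Separating the event $\gamma(Z_i)<N^{-1/8}$ and using Pinsker's inequality, we get
\begin{equation}\label{eq:sum}
\avg{\E\|\kappa-\kappa^{(i)}\|_1}\le2\PP\big(\gamma(Z_0)<N^{-1/8}\big)+O(N^{-1/16}).
\end{equation}
This is summable over dyadic $N$, since $\E\log(1/\gamma(Z_0))<\infty$.

Let $q_i=\PP(X_i\in\cdot\mid\zs_{\setminus i})$ and $\hat q_i=\PP(X_i\in\cdot\mid\zs_{\setminus i},U)$. Given $(\Theta,\zs_{\setminus i})$, compute in two ways the distance between the law of $(B,Z_i)$ and the product of its marginals. This gives
\[
\E\|\hat q_iW-q_iW\|_1=\E\big\|\kappa-\E[\kappa\mid\Theta,\zs_{\setminus i}]\big\|_1\le2\E\|\kappa-\kappa^{(i)}\|_1 ,
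\]
where the inequality holds because $\kappa^{(i)}$ does not involve $Z_i$. By \eqref{eq:sum},
\begin{equation}\label{eq:pred}
\avg{\|\hat q_iW-q_iW\|_1}\to0\quad\text{a.s.}
\end{equation}

\emph{Step 2: inverting the channel.}
Write $w_z=w(z|\cdot)$. When $q(w_z)>0$, define
\[
\Omega_\delta(q,z)=\min\bigg\{1,\ \sup_{p:\,\|pW-qW\|_1<\delta}\frac{|(p-q)(gw_z)|+|(p-q)(w_z)|}{q(w_z)}\bigg\}.
\]
By Scheff\'e's lemma, $p\mapsto pW$ is continuous from the weak topology to total variation. The supremum may thus be taken over a countable dense set, and $\Omega_\delta$ is measurable. By identifiability, $\Omega_\delta\downarrow0$ as $\delta\downarrow0$.

Bayes' rule gives $\E[g(X_i)\mid\zs,U]=\hat q_i(gw_{Z_i})/\hat q_i(w_{Z_i})$, and the same formula with $q_i$ gives $\pi_ig$. Hence the average in \eqref{eq:goal} is at most
\[
\avg{\Omega_\delta(q_i,Z_i)}+\delta^{-1}\avg{\|\hat q_iW-q_iW\|_1}.
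\]
By the ergodic theorem and \eqref{eq:pred}, this tends to $\E\Omega_\delta(q_0,Z_0)$. Letting $\delta\downarrow0$ proves \eqref{eq:goal}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:slln}, dispersive case]
We assume that the conclusion fails and construct a flat chain with $I(U;X|Z)>0$. By Fubini and linearity we may fix $\omega$ and take $g=\one_{\{x_*\}}$. Then, for some $\eta>0$, with positive probability infinitely many $n$ are \emph{bad}, meaning that $|\sum_{i\le n}a_{n,i}\xi_i|>\eta n$. Below, $e_x$ is the unit vector at $x$ and $\|\cdot\|$ is the Euclidean norm.

\emph{Step 1: nested windows.}
Shift the dyadic partitions of $\mathbb Z$ by an independent uniform $2$-adic integer. Let $I_j(i)$ be the cell of length $2^j$ containing $i$. Almost surely these cells increase to $\mathbb Z$. Put
\[
b_i^j=\PP(X_i=\cdot\mid Z_{I_j(i)}),\qquad v_i^j=\|b_i^j-\pi_i\|_1+\big|\log b_i^j(X_i)-\log\pi_i(X_i)\big| .
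\]
Write $I_j=I_j(1)$, and let $\avg{\cdot}_j$ be the average over $I_j$.

We argue as in \cite{bre}. The sequence $(\sup_{j\ge J}v_i^j)_i$ is stationary, and its terms decrease to zero as $J\to\infty$ by martingale convergence. Stopping when $b_0^j(x)$ first falls below $t$ shows that $\PP(\inf_jb_0^j(X_0)<t)\le|\xc|t$. So the convergence also holds in $L^2$. By the $L^2$ maximal ergodic inequality,
\begin{equation}\label{eq:grid}
\E\sup_{j\ge J}\avg{v_i^j}_j\to0 .
\end{equation}
By monotonicity in $J$, this holds conditionally on almost every shift.

If $2^{j-2}<n\le2^{j-1}$, then $[1,n]\subset I_j$ with probability at least $1/2$ over the shift. By the reverse Fatou lemma and Fubini, we can fix a shift satisfying \eqref{eq:grid} for which, with positive probability, this inclusion holds for infinitely many bad $n$.

\emph{Step 2: the best list.}
A \emph{forecast} is a family $c=(c_i)_{i\in I_j}$ of laws on $\xc$, and its \emph{score} is $\avg{\|e_{X_i}-c_i\|^2}_j$. A \emph{scheme} assigns to each $j$ and each value of $Z_{I_j}$ a nonempty list of at most $e^{t_j}$ forecasts, where the $t_j$ are positive integers with $\log t_j=o(j)$. Let $s_j$ be the least score in the list, and define
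\[
s^*=\inf_{\text{schemes}}\operatorname*{ess\,inf}\ \liminf_{j\to\infty}s_j,\qquad \bar s=\E\|e_{X_0}-\pi_0\|^2 .
\]
Consider the list of forecasts
\[
b_i^j\pm\eta\,a_{n,i}\one_{\{1\le i\le n\}}e_{x_*},
\]
projected onto the simplex, for all $2^{j-2}<n\le2^{j-1}$ with $[1,n]\subset I_j$. Projection does not increase the score. If $n$ is bad, expanding the square and using \eqref{eq:grid} and the ergodic theorem shows that one of them has score at most $\bar s-\eta^2/4+o(1)$. Hence
\begin{equation}\label{eq:gap}
s^*<\bar s .
\end{equation}

\emph{Step 3: a stable choice of scale.}
Fix an integer $k\ge1$ and put $\eps=2^{-k}$. There are a scheme and a residue class modulo $k$ such that, with some probability $\beta>0$, we have $s_j\le s^*+\eps$ for infinitely many $j$ in the class. From now on $j$ ranges over the members of this class with $j\ge J$. In Steps 3--5, $o(1)$ refers to $J\to\infty$ with $k$ fixed.

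Let $\Delta_j$ be the least number of letters of $Z_{I_j}$ that must be changed, with $\xs$ fixed, so that the resulting list contains a forecast of score at most $s^*+\eps$. Put $\Delta_j=\infty$ if this is impossible. We choose integers $d_j$ and $d_j'=j^{12}d_j$ recursively. Let $F_j$ be the event that $\Delta_{j'}\ge d'_{j'}$ for all earlier $j'$. The numbers
\[
\PP(F_j,\ \Delta_j<t_jj^{12l})+j^{-2},\qquad0\le l\le\lceil\log^2j\rceil,
\]
are nondecreasing in $l$ and lie in $[j^{-2},2]$. So two consecutive ones have ratio $1+O(1/\log j)$. Let $d_j,d_j'$ be the corresponding thresholds. Note that
\[
d_j'\le\bar d_j:=t_jj^{12\lceil\log^2j\rceil}=2^{o(j)},
\]
and that $\bar d_j$ does not depend on $J$.

The events $F_j\cap\{\Delta_j<d_j'\}$ are disjoint, and their union has probability at least $\beta$. By the choice of thresholds,
\begin{equation}\label{eq:shell}
\sum_j\PP(F_j,\ d_j\le\Delta_j<d_j')=o(1).
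\end{equation}
Draw independent $R_j$ uniform on $[d_j,d_j']$ and set $A_j=F_j\cap\{\Delta_j<R_j\}$. Then $\alpha:=\sum_j\PP(A_j)\ge\beta-o(1)$. Define a probability law $\tP$, which also selects a scale $j$ and a site $i\in I_j$, by
\[
\tE f=\frac1\alpha\sum_j\E\big[\one_{A_j}\avg{f_{j,i}}_j\big].
\]
The $A_j$ are disjoint. Therefore \eqref{eq:grid}, the ergodic theorem and its maximal inequality give
\begin{equation}\label{eq:erg}
\tE v_i^j=o(1),\qquad\tE[f\circ\theta^i]=\E f+o(1)\quad\text{for every }f(\xs,\zs)\in L^2 .
\end{equation}

\emph{Step 4: two probes give almost the same posterior.}
We drop the index $j$ where possible. On $I=I_j$, take probes $U=(\Theta,B)$ and $\hat U$ with the identity kernel, of sizes $m=j^8d_j$ and $\hat m=\bar d_j^{\,2}$. They use initial segments of one sequence of random sites. Put
\[
c_i=\PP(X_i=\cdot\mid U,Z_I),\qquad\hat c_i=\PP(X_i=\cdot\mid\hat U,Z_I).
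\]
Let $T$ record whether $A_j$ occurs and whether $\Delta_j<d_j$. When both hold, let it also record the letter changes and the list index that produce a score at most $s^*+\eps$. Then $H(T)=O(jd_j)$. Let $c_i^T=\PP(X_i=\cdot\mid U,Z_I,T)$.

Lemma~\ref{lem:pin} gives $\avg{I(X_i;T|U,Z_I)}=O(j^{-7})$. We use Pinsker's inequalities $\|P-Q\|_1\le\sqrt{2D}$ and $\E_P|\log(P/Q)|\le D+\sqrt{2D}$, where $D=D(P\|Q)$. Summing over $j$ gives
\begin{equation}\label{eq:cal}
\tE\|c_i-c_i^T\|_1+\tE\big|\log c_i(X_i)-\log c_i^T(X_i)\big|=o(1).
\end{equation}
Since $T$ determines $A_j$, the vector $c_i^T$ is also the conditional law of $X_i$ under $\tP$, given $(j,i,U,Z_I,T)$. In expected score it is thus no worse than the forecast recorded by $T$. By \eqref{eq:shell} and \eqref{eq:cal},
\begin{equation}\label{eq:score}
\tE\|e_{X_i}-c_i\|^2\le s^*+\eps+o(1).
\end{equation}
The same argument gives this bound for $\hat c$.

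Given the random sites, the possible values of $(c+\hat c)/2$, over all lengths below $\hat m$ and all revealed letters, form a list of size at most $\hat m^2|\xc|^{\hat m}$. These lists constitute a scheme that does not depend on $J$. The definition of $s^*$ and Fubini therefore give
\[
\tE\|e_{X_i}-(c_i+\hat c_i)/2\|^2\ge s^*-\eps-o(1).
\]
By the parallelogram law,
\begin{equation}\label{eq:plat}
\tE\|c_i-\hat c_i\|^2\le8\eps+o(1).
\end{equation}

\emph{Step 5: resampling one observation.}
Let $\bar\pi_i=\PP(X_i=\cdot\mid Z_{i-k}^{i+k})$, and define
\[
\ell=\log\PP(B\mid\Theta,Z_I),\qquad r_i=\log\frac{c_i(X_i)}{b_i(X_i)},\qquad h_i=\frac{\hat c_i(X_i)\,\one_{\{i\notin I_{j-k}\}}}{\hat c_i(X_i)+\bar\pi_i(X_i)+\eps}.
\]
Let $E_i$ be the operator that integrates $Z_i$ against $W_{X_i}$ with everything else fixed, and let $D_i=1-E_i$. These are commuting orthogonal projections in $L^2$. Hence
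\[
\E[D_ih_i\,D_lh_l]=\E[D_iD_lh_i\;D_lD_ih_l]\le\|D_lh_i\|_{L^2}\|D_ih_l\|_{L^2}.
\]
If $|i-l|>k$, then $h_i$ depends on $Z_l$ only through $\hat c_i$, with Lipschitz constant at most $1/\eps$. Comparing $\hat c_i$ with the posterior that omits $Z_l$ gives
\[
\|D_lh_i\|_{L^2}^2\le2\eps^{-2}I(X_i;Z_l\mid\hat U,Z_{I\setminus\{l\}}).
\]
Apply Lemma~\ref{lem:pin} with $T=Z_l$ and average over $l$. For large $j$ we obtain
\[
\|\avg{D_ih_i}\|_{L^2}^2\le4^{-j}\sum_{i,l\in I}\|D_lh_i\|_{L^2}^2=O_k(1/\hat m+2^{-j})=O_k(1/\hat m).
\]
Since $\|\ell\|_{L^2}=O(m)$ and $m/\sqrt{\hat m}\le j^{-4}$,
\begin{equation}\label{eq:ibp}
\avg{\E[\one_A\,\ell\,D_ih_i]}=O_k(j^{-4}).
\end{equation}

Let a prime indicate that $Z_i$ has been replaced by a fresh sample $Z_i'\sim W_{X_i}$. Exchanging $Z_i$ and $Z_i'$ preserves $\PP$, so
\[
\E[\one_A\,\ell\,D_ih_i]=\tfrac12\E[\one_{A\cap A'}(\ell-\ell')(h_i-h_i')]+\E[\one_{A\setminus A'}\,\ell\,(h_i-h_i')].
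\]
For $i\in I_{j-k}$ all terms vanish. For the other sites, resampling leaves $F_j$ unchanged and changes $\Delta_j$ by at most one. Given everything except $R_j$, the event $A\setminus A'$ then has probability at most $2/d_j'$. So the last term is $O(m/d_j')=O(j^{-4})$.

By Bayes' rule, $\ell+r_i=\log\PP(B\mid\Theta,X_i,Z_I)$, which does not depend on $Z_i$. Thus $\ell-\ell'=-(r_i-r_i')$. Summing \eqref{eq:ibp} over $j$, and noting that $I_{j-k}$ is a fraction $\eps$ of $I_j$, we conclude that
\begin{equation}\label{eq:key}
\tE[\one_{A'}(r_i-r_i')(h_i-h_i')]=o(1),\qquad\tP(A')\ge1-\eps-o(1).
\end{equation}
Moreover, the restriction of $\tP$ to $A'$ is invariant under exchanging $Z_i$ and $Z_i'$.

\emph{Step 6: the limiting chain.}
For each $k$, choose $J$ so large that the $o(1)$ terms above are at most $\eps$. In \eqref{eq:erg} we require this for $f=\log^2\pi_0(X_0)$, for $f=\|\bar\pi_0-\pi_0\|_1$, and for the indicators of all events determined by $(X_0,Z_{-k}^k)$. Also take $J\ge k$. Now let $k\to\infty$.

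Since $c_i^T$ is a conditional law under $\tP$, we have $\tP(c_i^T(X_i)\le t)\le|\xc|t$. By \eqref{eq:erg} and \eqref{eq:cal}, each of $\log c_i(X_i)$ and $\log b_i(X_i)$ is therefore the sum of a term bounded in $L^2$ and a term vanishing in $L^1$. In particular, both are uniformly integrable, and so is $r_i$.

Let $\varsigma(r)=1/(1+e^{-r})$. By \eqref{eq:erg} and \eqref{eq:plat}, $h_i-\varsigma(r_i)\to0$ in probability. On $A'$ the same statements hold for the primed variables, by symmetry. So \eqref{eq:key} gives
\[
\tE\big[\one_{A'}(r_i-r_i')(\varsigma(r_i)-\varsigma(r_i'))\big]\to0 .
\]
As $\varsigma$ is strictly increasing and the variables are tight,
\begin{equation}\label{eq:flat}
r_i-r_i'\to0\quad\text{in probability}.
\end{equation}

Let $\bar q_i=\PP(X_i=\cdot\mid Z_{i-k}^{i-1},Z_{i+1}^{i+k})$. Let $C^z$ be the value of $c_i$ when $Z_i$ is set to $z$, taken to be uniform if the conditioning event is null. Neither $\bar q_i$ nor $C=(C^z)_{z\in\zc}$ depends on $Z_i$. Along a subsequence, $(X_i,Z_i,Z_i',C,\bar q_i)$ converges in law to some $(X,Z,Z',C,q)$. For a law $p$ on $\xc$, write $p^z(x)=p(x)w(z|x)/pW(z)$. The limit has the following properties.
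\begin{enumerate}
\item[(a)] By \eqref{eq:erg} and martingale convergence, $(X,Z,q)$ has the law of $(X_0,Z_0,\PP(X_0=\cdot\,|\zs_{\setminus0}))$. In particular, $\PP(X=\cdot\mid q)=q$ and $\E\|e_X-q^Z\|^2=\bar s$.
\item[(b)] Given $(X,C,q)$, the variables $Z,Z'$ are independent with law $W_X$. Indeed, $Z'$ has this law given all four other variables, and the limit is symmetric in $Z,Z'$.
\item[(c)] $\PP(X=\cdot\mid C,q,Z)=C^Z$. This follows from \eqref{eq:cal} by testing against continuous functions, since $(C,\bar q_i,Z_i)$ is determined by $(j,i,U,Z_I)$ except at $2k$ boundary sites.
\item[(d)] $C^Z(X)\,q^{Z'}(X)=C^{Z'}(X)\,q^Z(X)$ almost surely. This follows from \eqref{eq:flat}, because $\bar\pi_i=\bar q_i^{Z_i}$, $b_i-\bar\pi_i\to0$ in probability, and $qW(Z),qW(Z')>0$ almost surely.
\item[(e)] $\E\|C^Z-q^Z\|^2\ge\bar s-s^*>0$, by (a), (c), \eqref{eq:score} and \eqref{eq:gap}.
\end{enumerate}

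Let $p=\PP(X=\cdot\mid C,q)$. Then $\E[p\mid q]=q$ by (a), and $C^Z=p^Z$ by (b) and (c). By (b) and (d), almost surely
\begin{equation}\label{eq:const}
pW/qW\ \text{ is constant on the support of }W_x\text{ whenever }p(x)>0 .
\end{equation}
Put $\Phi(p)=\sum_zpW(z)\|p^z-q^z\|^2$. By (e) we can fix a value of $q$ for which these statements hold conditionally and $\E[\Phi(p)\mid q]>0$.

The mean of a bounded random vector in finite dimension lies in the convex hull of any set carrying its law. So $(q,\E[\Phi(p)\mid q])$ is a finite convex combination of points $(p_u,\Phi(p_u))$, with each $p_u$ satisfying \eqref{eq:const}. The index of this mixture defines a chain $U_*-X-Z$ with $I(U_*;X|Z)>0$.

By \eqref{eq:const}, $K=P_{U_*|Z}(U_*|Z)$ is a function of $(U_*,X)$. Hence $(U_*,K)-X-Z$ is also a Markov chain. It is flat, because $\PP\big((U_*,K)=(u,\kappa)\mid Z\big)\in\{0,\kappa\}$. Finally, $I(U_*,K;X|Z)>0$. This contradicts dispersiveness.
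\end{IEEEproof}

\end{document}
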